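\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}_\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Super-resolution by multiple scattering in monochromatic inverse acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the scattering amplitude at one fixed frequency resolves a locally periodic refractive index of period $\e$ once the data error is below $\exp(-(\ln \e^{-1})^b)$. Within a Gevrey class of such media, these data always determine the lattice frequencies and the local Bragg intensities. They determine a generic medium in $L^\infty$, up to a shift of its periodicity cell. The optimal logarithmic stability estimates, and the Born approximation in the same class, need errors exponentially small in a power of $\e^{-1}$.
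\end{abstract}

\section{Introduction}
Sound of frequency $\omega>0$ in a medium with refractive index $n$ obeys
\begin{equation}\label{eq}
 \Delta\psi+\omega^2n(x)\psi=0,\qquad x\in\R^3.
\end{equation}
Throughout, $\omega$ is fixed, $B_r=\{x\in\R^3:|x|<r\}$, and
\begin{equation}
 n\in L^\infty(\R^3)\ \text{is real},\qquad n=1\ \text{outside }B_1 .
\end{equation}
Let $G^+(x,y)$ be the outgoing Green function of \eqref{eq}. The near-field inverse problem reads:

\begin{Problem}
Recover $n$ from the values of $G^+$ on $\partial B_r\times\partial B_r$, where $r>1$.
\end{Problem}

For $k\in\R^3$, $|k|=\omega$, let $\psi^+(x,k)$ be the solution of \eqref{eq} with
\begin{equation}
 \psi^+(x,k)=e^{ikx}-2\pi^2\frac{e^{i\omega|x|}}{|x|}f\Big(k,\omega\frac{x}{|x|}\Big)+o(|x|^{-1}),\qquad |x|\to\infty .
\end{equation}
This defines the scattering amplitude $f=f_n$ on $\M=\{(k,l):|k|=|l|=\omega\}$. Its linearization at $n=1$ is the Born amplitude
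\[
 f^B_n(k,l)=(2\pi)^{-3}\omega^2\int e^{i(k-l)x}(1-n(x))\,dx .
\]

\begin{Problem}
Recover $n$ from the values of $f$ on $\M$.
\end{Problem}

Uniqueness in both problems is due to Novikov \cite{No}. Logarithmic stability was proved in \cite{St}, \cite{HH}. Isaev and Novikov \cite{IN} showed that the exponent grows with the smoothness: on balls of $W^{s,1}$, $s>3$, a near-field error $\delta$ changes $n$ by at most $C(\ln(3+\delta^{-1}))^{-(s-3)/3}$. For near-field data, balls of $H^s$ and errors in $H^t$, Wang and Liao \cite{WL} obtained the optimal exponent $s-t$. In effect these estimates resolve details of size
\begin{equation}\label{old}
 \e\approx(\ln\delta^{-1})^{-1}.
\end{equation}
The instability results of \cite{Ma}, \cite{Is}, \cite{KRS}, \cite{WL} show that the logarithm is unavoidable on Sobolev balls. Better estimates are known in finite-dimensional spaces \cite{AS}, and for the low Fourier modes of very regular differences \cite{LST}. In those results the a priori assumption suppresses the fine details.

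It has long been argued in physics that multiple scattering carries information on fine details into the far field, so that the nonlinear problem should have better resolution than the linearized one; see \cite{CC}, \cite{Si}. We prove this for locally periodic media, with an exponential gain.

Fix $\sigma>1$ and $N\ge1$. Let $\PP(\sigma,N)$ be the set of pairs $(m,\Gamma)$, where $\Gamma=A\Z^3$ is a lattice with $\|A\|,\|A^{-1}\|\le N$, and the profile $m$ is a real function on $\R^3\times\R^3$ such that
\begin{equation}\label{class}
\begin{gathered}
 m(x,y)=\sum_{g\in\Gamma}m_g(x)e^{igy},\qquad m(x,y)=0\ \text{ for }|x|\ge1,\\
 |\partial^\alpha_{x,y}m|\le N^{|\alpha|+1}(|\alpha|!)^\sigma\quad\text{for all }\alpha .
\end{gathered}
\end{equation}
We put $m_g=0$ for $g\notin\Gamma$. We compare two media
\begin{equation}\label{media}
 n_j(x)=1+m_j(x,x/\e),\qquad (m_j,\Gamma_j)\in\PP(\sigma,N),\quad j=1,2,
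\end{equation}
whose scattering amplitudes satisfy
\begin{equation}\label{noise}
 \delta=\|f_1-f_2\|_{L^2(\M)}\le\exp\big(-(\ln\e^{-1})^b\big),\qquad\text{where } b>4\sigma\text{ is fixed}.
\end{equation}
The contrast need not be small. The lattice, the mean $m_0$ and the infinitely many amplitudes $m_g$ are all unknown.

\begin{Theorem}\label{T1}
For every $\eta>0$ there are $C,\e_0>0$, depending only on $\omega,\sigma,N,b,\eta$, with the following property. If $\e<\e_0$ and \eqref{media}, \eqref{noise} hold, then
\begin{equation}\label{mean}
 \|m_{1,0}-m_{2,0}\|_{L^\infty}\le C\e^{3/2},
\end{equation}
and for every $g\in\Gamma_1\setminus0$ with $\|m_{1,g}\|_{L^\infty}\ge\eta$ there is $h\in\Gamma_2$ such that
\begin{equation}\label{bragg}
 \Big|\frac g\e-\frac h\e\Big|\le C,\qquad \big\|\,|m_{1,g}|-|m_{2,h}|\,\big\|_{L^\infty}\le\eta .
\end{equation}
\end{Theorem}

Thus waves much longer than the period give, at each point $x$, the intensities $|m_g(x)|^2$ that a diffraction experiment at wavelength $\e$ would measure. For generic media they also give the phases. To an oriented triangle with vertices $u,u',u''\in\Gamma$ attach the number
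\[
 t(u,u',u'')=\int m_{u'-u}\,m_{u''-u'}\,m_{u-u''}\,dx .
\]
We call $(m,\Gamma)$ \emph{non-degenerate} if the following conditions hold.
\begin{enumerate}
\item[(i)] No circle contains four points of $\Gamma$.
\item[(ii)] For each $g\in\Gamma\setminus0$, with $I=|m_g|^2$, the set $\{I>0\}$ is non-empty and connected, and $\det\big(g,\nabla I,\nabla(g\cdot\nabla I)\big)\ne0$ on a dense subset of it.
\item[(iii)] For each tetrahedron with non-coplanar vertices in $\Gamma$, the product of the numbers $t$ over any non-empty set of its outward oriented faces is not real.
\end{enumerate}

\begin{Theorem}\label{T2}
Let $(m_1,\Gamma_1)\in\PP(\sigma,N)$ be non-degenerate and let $\eta>0$. There is $\e_0>0$ such that, for all $\e<\e_0$ and all $(m_2,\Gamma_2)\in\PP(\sigma,N)$ for which the media \eqref{media} satisfy \eqref{noise},
\begin{equation}\label{full}
 \min_{y_0\in\R^3}\ \sup_{x\in\R^3}\big|n_2(x)-1-m_1(x,x/\e+y_0)\big|\le\eta .
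\end{equation}
\end{Theorem}

Non-degeneracy is generic in the following sense. Let $\chi_0$ be an even function of Gevrey class $\sigma$, positive in $B_1$ and zero elsewhere. Let $P_g$, $g\in\Gamma\setminus0$, be random complex polynomials of degree at most two, with $P_{-g}=\overline{P_g}$. Their coefficients are otherwise independent, and uniformly distributed in the disc of radius $\lambda e^{-|g|}$ about $0$.

\begin{Proposition}\label{P1}
Condition {\rm(i)} holds for almost every matrix $A$. For every $(m,\Gamma)\in\PP(\sigma,N)$ and every $\lambda>0$, the Gevrey profile $m+\chi_0(x)\sum_{g\neq0} P_g(x)e^{igy}$ satisfies {\rm(ii)} and {\rm(iii)} almost surely.
\end{Proposition}

The last theorem shows where the gain comes from and what limits it.

\begin{Theorem}\label{T3}
Let $(m,\Gamma)\in\PP(\sigma,N)$, $y_0\in\R^3$, $0<\e\le1$, and put $n=1+m(x,x/\e)$, $n'=1+m(x,x/\e+y_0)$, $n_0=1+m_0$. Then, with $C,c>0$ depending only on $\omega,\sigma,N$,
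\begin{align}
 \|f^B_n-f^B_{n_0}\|_{L^2(\M)}&\le C\exp(-c\,\e^{-1/\sigma}),\label{born}\\
 \|f_n-f_{n'}\|_{L^2(\M)}&\le C\exp(-c\,\e^{-1/\sigma}),\label{shift}\\
 \|f_n-f_{n_0}\|_{L^2(\M)}&\le C\e^2.\label{hom}
\end{align}
\end{Theorem}

Theorems \ref{T1} and \ref{T2} replace the resolution \eqref{old} by
\[
 \e\approx\exp\big(-(\ln\delta^{-1})^{1/b}\big),
\]
which is finer than every negative power of $\ln\delta^{-1}$. By \eqref{born}, Born data with the error \eqref{noise} do not even reveal that a microstructure is present. So the gain is due to multiple scattering, and not to the assumption \eqref{media} alone. By \eqref{shift}, the minimum over $y_0$ cannot be removed from \eqref{full}. By \eqref{hom}, both theorems are false with $b\le1$, so only the power $b$ in \eqref{noise} is open to improvement. We do not know whether an error $\e^K$ with large $K$ suffices. Our proofs give no rate for $\eta$.

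\begin{Remark}
Theorems \ref{T1} and \ref{T2} also hold for Problem 1.1. Indeed, $G_1^+-G_2^+$ is outgoing in both variables, and expansion in spherical harmonics gives $\|f_1-f_2\|_{L^2(\M)}\le C\|G_1^+-G_2^+\|_{L^2(\partial B_r\times\partial B_r)}$. Theorem \ref{T1} also has a version for weak oscillations, which stay in the Sobolev balls of \cite{IN}; see Remark \ref{weak}.
\end{Remark}

For the direct problem with rapidly oscillating potentials see \cite{DVW}, \cite{Dr}. Inverse problems for those parameters of a microstructure that are visible in the homogenized coefficient are studied, for example, in \cite{FE}. In our case the homogenized index $n_0$ retains nothing of the microstructure.

Section 3 contains the proofs. They have three ingredients:
\begin{enumerate}
\item Two-scale analogues of the growing solutions of \cite{Fa}, \cite{SU}, built in Section 2. They are only approximate solutions, but they are holomorphic in the complex wave number.
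\item Analytic continuation of an identity of Alessandrini type \cite{Al}. The data control it only at wave numbers of size a power of $\ln\e^{-1}$. We carry it to wave numbers of size $\e^{-1}$. This is the main new step.
\item Residues at the Bragg resonances, which give the intensities, the phase gradients and the numbers $\Re t$.
\end{enumerate}
The objects in the last step are classical in diffraction theory. The system \eqref{R} is of Takagi type \cite{Ta}, and the sum $V^0$ in \eqref{V} is a Bethe potential \cite{Be}. Triplet phases are measured by three-beam diffraction \cite{WH}. The Fourier coefficients of a periodic potential are related to its complex Fermi surface in \cite{BKT}. In those settings the Bragg regime is accessible from the start.

\section{Two-scale Faddeev functions}
Products of vectors are bilinear, $D=-i\nabla$, and $\hat u(p)=\int e^{ipx}u\,dx$. Constants may depend on $\omega,\sigma,N,b$. Let $(m,\Gamma)\in\PP(\sigma,N)$ and write
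\[
 \omega^2n(x)=\sum_{g\in\Gamma}a_g(x)e^{igx/\e},\qquad a_0=\omega^2(1+m_0),\qquad a_g=\overline{a_{-g}}=\omega^2m_g\quad(g\neq0).
\]
For an orthonormal basis $e_1,e_2,e_3$ put
\begin{equation}
 \theta=e_1+ie_2,\qquad \zeta=w\theta\quad(w\in\C\setminus0),\qquad L=D^2+2\e^{-1}\zeta D .
\end{equation}
Since $\zeta^2=0$, the function $e^{i\zeta x/\e}U$ solves \eqref{eq} exactly when $(L-\omega^2n)U=0$. For $U=\sum_g\mu_g(x)e^{igx/\e}$ we have $\e^2(L-\omega^2n)U=\sum_gR_ge^{igx/\e}$, where
\begin{equation}\label{R}
\begin{gathered}
 R_g=(d_g+2\e X_g+\e^2D^2)\mu_g-\e^2(a*\mu)_g,\\
 d_g=g^2+2g\zeta,\qquad X_g=(g+\zeta)D,\qquad (a*\mu)_g=\sum_ha_{g-h}\mu_h .
\end{gathered}
\end{equation}

If $\theta g\ne0$, then $d_g=2\theta g\,(w-w_g)$, where $w_g=-g^2/(2\theta g)$. We call $w_g$ a \emph{Bragg point}. Since $|w_g|\ge|g|/2\ge1/(2N)$, the number of Bragg points in a given disc is bounded uniformly in $\theta$ and $\Gamma$. For $0<\kappa<1$ let $W_\kappa$ be the set of $w$ with $|w|<1/\kappa$ whose distance from the Bragg points exceeds $\kappa$. Then $W_\kappa=-W_\kappa$, and
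\begin{equation}\label{dg}
 |d_g|\ge\tfrac12\kappa^2g^2\qquad\text{for }w\in W_\kappa,\ g\in\Gamma\setminus0 .
\end{equation}

For functions $u$ and families $\mu=(\mu_g)$ we use the norms
\begin{equation}\label{norm}
 \|u\|_\rho=\sum_\alpha\frac{\rho^{|\alpha|}\|\partial^\alpha u\|_{L^\infty(\R^3)}}{\alpha!\,(|\alpha|!)^{\sigma-1}},\qquad
 \|\mu\|_\rho=\sum_g(1+|g|)^2\|\mu_g\|_\rho .
\end{equation}
By the Leibniz rule they are submultiplicative, for products and for $*$ respectively. Integration by parts in \eqref{class} gives
\begin{equation}\label{decay}
 |\partial^\alpha m_g|\le\frac{C^{|\alpha|+1}(|\alpha|!)^\sigma}{(1+|g|)^{6}},\qquad
 |\hat m_g(p)|\le\frac{C\exp(-c_1|p|^{1/\sigma})}{(1+|g|)^{6}} .
\end{equation}
Fix $\chi$ of Gevrey class $\sigma$, supported in $B_4$ and equal to $1$ on $B_3$. We have $\|e^{ipx}\|_\rho\le\exp(\sigma(2\rho|p|)^{1/\sigma})$. Hence we can fix $\rho_0>0$ so small that
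\begin{equation}\label{E}
 \|a\|_{\rho_0}+\|\chi\|_{\rho_0}\le C,\qquad E(p):=\|e^{ipx}\|_{\rho_0}\le\exp(c_1|p|^{1/\sigma}/6).
\end{equation}
For $\rho_0/2\le\rho'<\rho\le\rho_0$,
\begin{equation}\label{der}
 \|\partial_ju\|_{\rho'}\le\sup_{k\ge0}\frac{(k+1)^\sigma\rho'^{\,k}}{\rho^{k+1}}\,\|u\|_\rho\le C(\rho-\rho')^{-\sigma}\|u\|_\rho .
\end{equation}

For $u$ supported in $B_4$ let
\[
 \mathcal C_\theta u(x)=\frac i{2\pi}\int_{\R^2}\frac{u(x-s_1e_1-s_2e_2)}{s_1+is_2}\,ds .
\]
Then $\theta D\,\mathcal C_\theta u=u$. The operator $\mathcal C_\theta$ commutes with derivatives and is bounded in the supremum norm, so $\|\mathcal C_\theta u\|_\rho\le C\|u\|_\rho$. Define
\begin{equation}\label{A}
\begin{aligned}
 (\A\mu)_0&=\frac\e{2w}\,\mathcal C_\theta\big(\chi\,((a*\mu)_0-D^2\mu_0)\big),\\
 (\A\mu)_g&=d_g^{-1}\big(\e^2(a*\mu)_g-2\e X_g\mu_g-\e^2D^2\mu_g\big),\qquad g\ne0 .
\end{aligned}
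\end{equation}
Since $b>4\sigma$, we can fix $\beta>2$ and $\gamma$ with $2\sigma\beta<\gamma<b$. Put
\begin{equation}
 M=\lceil(\ln\e^{-1})^\beta\rceil,\qquad \tau=(\ln\e^{-1})^\gamma .
\end{equation}
For $p\in\R e_3$ let $\phi_0=e^{ipx}$ and $\phi_g=0$ for $g\neq0$. Our Faddeev functions are
\begin{equation}\label{mu}
 \mu=\sum_{k=0}^{M-1}\A^k\phi,\qquad U(x)=\sum_g\mu_g(x)e^{igx/\e}.
\end{equation}

\begin{Lemma}\label{L21}
Fix $\kappa$ and let $\e$ be small. Then $U$ is holomorphic in $w\in W_\kappa\setminus0$, and $U=\mu_0$ outside $B_1$. For $w\in W_\kappa$, $|w|\ge\e\tau$, uniformly in the basis and in $p$,
\begin{equation}\label{approx}
\begin{gathered}
 \|\mu\|_{\rho_0/2}\le2E(p),\qquad \|\mu-\phi-\A\mu\|_{\rho_0/2}\le e^{-M}E(p),\\
 \sum_g\|R_g\|_{L^\infty(B_3)}\le C_\kappa e^{-M}E(p).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{dg}, \eqref{E} and \eqref{der},
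\[
 \|\A u\|_{\rho'}\le C_\kappa\,\e(1+|w|^{-1})(\rho-\rho')^{-2\sigma}\|u\|_\rho .
\]
Divide $[\rho_0/2,\rho_0]$ into $k$ equal parts. For $k\le M$ and $|w|\ge\e\tau$ we get
\[
 \|\A^k\phi\|_{\rho_0/2}\le\big(C_\kappa(\e+\tau^{-1})M^{2\sigma}\big)^kE(p)\le e^{-k}E(p).
\]
As $\mu-\phi-\A\mu=-\A^M\phi$, the first two bounds follow. For the third, note that $R_g=d_g(\mu-\A\mu)_g$ for $g\ne0$, that $R_0=2\e\zeta D(\mu-\A\mu)_0$ on $B_3$, and that $\zeta D\phi_0=0$. The coefficients in \eqref{A} are holomorphic in $w$, and the series are locally uniformly bounded, so $U$ is holomorphic. Finally, induction on $k$ shows that $(\A^k\phi)_g$ vanishes outside $B_1$ for $g\neq0$.
\end{proof}

From now on, for $w\in W_\kappa$ with $|w|\ge\kappa$, the symbol $O(\e^s)$ denotes a quantity bounded by $C\e^sE(p)$. For functions this is meant in each $C^k$ norm, and for families after summation over $g$. The constant may depend on $\kappa,s,k$, but not on $w$, $p$ or the basis.

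Let $V(\zeta)=V^0+\e V^1+\e^2V^2$ be the differential operator given by
\begin{equation}\label{V}
\begin{gathered}
 V^0u=\sum_{g\ne0}\frac{|a_g|^2}{d_g}\,u,\qquad V^1u=-2\sum_{g\ne0}\frac{\overline{a_g}\,X_g(a_gu)}{d_g^2},\\
 V^2u=\sum_{g\ne0}\overline{a_g}\Big(\frac{4X_g^2}{d_g^3}-\frac{D^2}{d_g^2}\Big)(a_gu)+\sum_{g,h\ne0}\frac{\overline{a_g}\,a_{g-h}\,a_h}{d_gd_h}\,u .
\end{gathered}
\end{equation}
The substitution $g\to-g$ in the single sums, and $(g,h)\to(-h,-g)$ in the double sum, shows that $V(-\zeta)$ is the transpose of $V(\zeta)$.

\begin{Lemma}\label{L22}
For $w\in W_\kappa$, $|w|\ge\kappa$,
\begin{gather}
 \sum_{g\ne0}a_{-g}\mu_g=\e^2V(\zeta)\mu_0+O(\e^5),\label{eff}\\
 \mu_0=e^{ipx}+\frac\e w\,u_1+\frac{\e^2}{w^2}\,u_2+O(\e^3),\label{slow}
\end{gather}
where $u_1,u_2=O(1)$ do not depend on $w$. If $p=0$, then $u_1=\frac12\mathcal C_\theta(\chi a_0)$.
\end{Lemma}

\begin{proof}
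By \eqref{approx}, $\mu=O(1)$ and $\mu=\phi+\A\mu+O(\e^s)$ for every $s$. Substitute this relation into itself in the components $g\ne0$. This gives $\mu_g=O(\e)$, then $\mu_g=O(\e^2)$, and finally
\[
 \mu_g=\e^2\Big(\frac1{d_g}-\frac{2\e X_g}{d_g^2}+\frac{4\e^2X_g^2}{d_g^3}-\frac{\e^2D^2}{d_g^2}\Big)(a_g\mu_0)+\e^4\sum_{h\ne0}\frac{a_{g-h}a_h}{d_gd_h}\mu_0+O(\e^5).
\]
This proves \eqref{eff}. The component $g=0$ now reads
\[
 \mu_0=e^{ipx}+\frac\e{2w}\,\mathcal C_\theta\big(\chi(a_0-D^2)\mu_0\big)+O(\e^3),
\]
and iteration gives \eqref{slow}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
{\it 3.1. Preliminaries.}
We use the following fact from \cite{SU}, \cite{Ha}. If $\xi\in\C^3$, $\xi^2=0$, $|\xi|\ge1$, then $D^2+2\xi D$ has a right inverse from $L^2(B_3)$ to $H^2(B_3)$ whose norm as an operator in $L^2(B_3)$ is at most $C/|\xi|$. By a Neumann series the same holds for $D^2+2\xi D-\omega^2n$ when $|n-1|\le N$ and $|\xi|$ is large.

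We also need a far-field form of the Alessandrini estimate. It is close to the estimates of \cite{St}, \cite{HH}. We prove it because the constant must not depend on derivatives of $n_j$.

\begin{Lemma}\label{L31}
Let $n_1,n_2$ be real, equal to $1$ outside $B_1$, with $|n_j-1|\le N$, and let $\delta=\|f_1-f_2\|_{L^2(\M)}$. If $\psi_j\in H^2(B_3)$ solves \eqref{eq} with $n=n_j$, then for every integer $K\ge1$
\[
 \Big|\int(n_2-n_1)\psi_1\psi_2\,dx\Big|\le C\big((CK)^{2K}\delta+3^{-K}\big)\|\psi_1\|_{L^2(B_3)}\|\psi_2\|_{L^2(B_3)} .
\]
\end{Lemma}

\begin{proof}
Let $\G$ be convolution with $e^{i\omega|x|}/(4\pi|x|)$. For real bounded $q$ supported in a ball $B$, the operator $1-\G q$ is invertible in $L^2(B)$; this is the unique solvability of the direct problem \cite[Chapter 8]{CK}. The inverses are uniformly bounded for $|q|\le\omega^2N$. Otherwise there are unit vectors $u_\nu$ and a weak-$*$ convergent sequence $q_\nu\to q$ with $u_\nu-\G q_\nu u_\nu\to0$. As $\G$ is compact, a subsequence of $u_\nu$ converges to a non-zero solution of $u=\G qu$, which is impossible.

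Put $q_j=\omega^2(n_j-1)$. The operators $T_j=q_j(1-\G q_j)^{-1}$ in $L^2(B_1)$ are uniformly bounded and equal to their transposes, and $f_j(k,l)=-(2\pi)^{-3}\int e^{-ilx}T_je^{ikx}dx$. The function $v_j=\psi_j-\G q_j\psi_j$ solves $\Delta v_j+\omega^2v_j=0$ in $B_3$, and $q_j\psi_j=T_jv_j$. Hence
\begin{equation}\label{aless}
 \int(q_2-q_1)\psi_1\psi_2\,dx=\int v_1(T_2-T_1)v_2\,dx .
\end{equation}
Expand $v_j$ in the functions $j_\ell(\omega|x|)Y(x/|x|)$, where $Y$ runs over orthonormal spherical harmonics of degree $\ell$. These functions are orthogonal on each $B_r$, and $j_\ell(r)=r^\ell(1+O(1/\ell))/(2\ell+1)!!$ uniformly for bounded $r$. So the part of $v_j$ with $\ell\ge K$ has norm at most $C3^{-K}\|v_j\|_{L^2(B_3)}$ in $L^2(B_1)$. By the Funk--Hecke formula, the part with $\ell<K$ is a superposition of the waves $e^{ikx}$, $|k|=\omega$, whose density has $L^2$ norm at most $(CK)^K\|v_j\|_{L^2(B_3)}$. Insert both parts into \eqref{aless} and use $\|v_j\|_{L^2(B_3)}\le C\|\psi_j\|_{L^2(B_3)}$.
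\end{proof}

\noindent{\it 3.2. Continuation to the Bragg regime.}
Assume \eqref{media} and \eqref{noise}, with $\e$ small. An index $j$ marks the objects belonging to $n_j$, and $W_\kappa$ now avoids the Bragg points of both lattices. Fix a basis and $p\in\R e_3$. Let $\mu_2,U_2$ be given by \eqref{mu} for $n_2$ with parameters $(w,p)$, and $\mu_1,U_1$ for $n_1$ with parameters $(-w,0)$. Put
\[
 H(w)=\omega^2\int(n_2-n_1)U_1U_2\,dx .
\]

\begin{Lemma}\label{L32}
For all $\kappa$ and $s$, we have $H(w)=O(\e^s)$ for $w\in W_\kappa$, $|w|\ge\kappa$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L21}, for each fixed $\kappa'$ the function $H$ is holomorphic in $W_{\kappa'}\setminus0$, and $|H|\le CE(p)$ there when $|w|\ge\e\tau$.

Let $|w|=\e\tau$ and $\xi=\zeta/\e$, so that $|\Im\xi|=\tau$. By \eqref{approx} and the right inverse above, there are exact solutions $\psi_1=e^{-i\xi x}(U_1+r_1)$ and $\psi_2=e^{i\xi x}(U_2+r_2)$ in $B_3$ with
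\[
 \|r_1\|_{L^2(B_3)}+E(p)^{-1}\|r_2\|_{L^2(B_3)}\le C\e^{-2}e^{-M}.
\]
The product of their norms is at most $Ce^{6\tau}E(p)$. Apply Lemma \ref{L31} with $K=\lceil7\tau\rceil$. Since $\gamma<b$, \eqref{noise} gives $(CK)^{2K}\delta\le e^{-7\tau}$. Therefore
\[
 |H(w)|\le C(e^{-\tau}+\e^{-2}e^{-M})E(p)\le Ce^{-M/2}E(p),\qquad|w|=\e\tau .
\]

Let $c_0=1/(4N)$. The disc $|w|\le c_0$ is at distance at least $c_0$ from the Bragg points. Hadamard's three circles theorem in $\e\tau\le|w|\le c_0$ gives
\[
 |H(w)|\le CE(p)\exp\Big(-\frac{M\ln2}{2\ln\e^{-1}}\Big),\qquad\e\tau\le|w|\le c_0/2 .
\]
As $\beta>2$, this is at most $C_s\e^sE(p)$ for every $s$.

Now let $w\in W_\kappa$, $|w|>c_0/2$. The number of Bragg points of modulus at most $1+1/\kappa$ is bounded. So $w$ can be joined to the circle of radius $c_0/4$ by a short circular arc and a radial segment whose distance from the Bragg points is bounded below in terms of $\kappa$ and $N$. Apply the three circles theorem along a chain of boundedly many discs covering this path. We get $|H(w)|\le C_s\e^{\vartheta s}E(p)$, where $\vartheta>0$ does not depend on $s$. Since $s$ is arbitrary, the lemma follows.
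\end{proof}

\begin{Lemma}\label{L33}
Estimate \eqref{mean} holds. Moreover, for $w\in W_\kappa$, $|w|\ge\kappa$,
\begin{equation}\label{key}
 \int\mu_{1,0}\,\big(V_2(\zeta)-V_1(\zeta)\big)\mu_{2,0}\,dx=P(1/w)+O(\e^{5/2}),
\end{equation}
where $P$ is a polynomial whose coefficients do not depend on $w$.
\end{Lemma}

\begin{proof}
Take $\varphi\in C_0^\infty(B_3)$ equal to $1$ on $B_2$, and let $L^t=D^2-2\e^{-1}\zeta D$. The form
\[
 \mathcal B(u,v)=\int\varphi\,(uLv-vL^tu)\,dx=\int u\,\big(\varphi Lv-L(\varphi v)\big)\,dx
\]
involves $u$ and $v$ only outside $B_2$. Hence $\mathcal B(U_1,U_2)=\mathcal B(\mu_{1,0},\mu_{2,0})$. By \eqref{approx}, up to errors $O(\e^s)$ the left side equals $H(w)$ and the right side equals
\[
 \int\varphi\,\big(\mu_{1,0}(a_2*\mu_2)_0-\mu_{2,0}(a_1*\mu_1)_0\big)\,dx .
\]
Put $v=a_{2,0}-a_{1,0}$. Lemma \ref{L32}, \eqref{eff} and the relation $V_1(-\zeta)^t=V_1(\zeta)$ give
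\begin{equation}\label{pre}
 \int v\,\mu_{1,0}\mu_{2,0}\,dx+\e^2\int\mu_{1,0}\big(V_2(\zeta)-V_1(\zeta)\big)\mu_{2,0}\,dx=O(\e^5).
\end{equation}
By \eqref{slow}, up to $O(\e^3)$ the product $\mu_{1,0}\mu_{2,0}$ is a polynomial in $1/w$ with constant term $e^{ipx}$. Averaging \eqref{pre} over $|w|=c_0$, we get $|\hat v(p)|\le C\e^2E(p)$. This holds for all $p\in\R^3$, since the basis is arbitrary. Multiply the power $3/4$ of this bound by the power $1/4$ of the bound \eqref{decay}. By \eqref{E},
\[
 |\hat v(p)|\le C\e^{3/2}\exp(-c_1|p|^{1/\sigma}/8),
\]
which proves \eqref{mean}. Consequently the first integral in \eqref{pre} is a polynomial in $1/w$ up to $O(\e^{9/2})$. Division by $\e^2$ gives \eqref{key}.
\end{proof}

We need no bound on $P$, because it drops out of every contour integral below.

\medskip
\noindent{\it 3.3. Proof of Theorem \ref{T1}.}
Consider any sequence of pairs of media satisfying \eqref{media}, \eqref{noise}, with $\e=\e_\nu\to0$ and lattices $A_j^\nu\Z^3$. After passing to a subsequence, $A_j^\nu\to A_j^*$. Put $\Gamma_j^*=A_j^*\Z^3$, and $g_j^\nu=A_j^\nu(A_j^*)^{-1}g$ for $g\in\Gamma_j^*$. By \eqref{decay} we may also assume that the amplitudes $a_{j,g_j^\nu}$ converge to functions $a^*_{j,g}$ in each $C^k$ norm, summably in $g$. Put $a^*_{j,g}=0$ for $g\notin\Gamma^*_j$.

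\begin{Lemma}\label{L34}
We have $|a^*_{1,g}|=|a^*_{2,g}|$ for all $g\ne0$. If this function is not identically zero, then $g\in\Gamma_1^*\cap\Gamma_2^*$ and $|g_1^\nu-g_2^\nu|/\e_\nu$ is bounded.
\end{Lemma}

\begin{proof}
Call $e_3$ \emph{good} if it is not parallel to $g$ or to $g/g^2-h/h^2$ for any distinct non-zero $g,h\in\Gamma_1^*\cup\Gamma_2^*$. All but countably many unit vectors are good. Since $1/w_g=-2\theta g/g^2$, for good $e_3$ the limiting Bragg points are all defined and distinct.

Let $e_3$ be good and $p\in\R e_3$, and write $I_{j,g}=|a_{j,g}|^2$. By \eqref{key} and \eqref{slow},
\begin{equation}\label{int}
 \sum_{g\neq0}\frac{\hat I_{2,g}(p)}{d_g}-\sum_{g\ne0}\frac{\hat I_{1,g}(p)}{d_g}=P(1/w)+O(\e),
\end{equation}
where each sum runs over its own lattice. Fix a non-zero $g\in\Gamma_1^*\cup\Gamma_2^*$, and a small closed disc about $w_g$ containing neither $0$ nor another limiting Bragg point. For large $\nu$ its boundary lies in $W_\kappa$ with a fixed $\kappa$. If $g\in\Gamma_j^*$, the sum with index $j$ has at most one pole in the disc, at $w_j^\nu=w_{g_j^\nu}$, with residue
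\[
 r_j^\nu=\hat I_{j,g_j^\nu}(p)/(2\theta g_j^\nu).
\]
Otherwise it has no pole there, and we put $r_j^\nu=0$. Integrating \eqref{int} over the boundary, we get $r_2^\nu-r_1^\nu=O(\e)$. Thus the Fourier transforms of $|a^*_{1,g}|^2$ and $|a^*_{2,g}|^2$ agree on a dense set of $p$. This proves the first claim.

Suppose that $a^*_{1,g}\not\equiv0$, and take $p=0$. Then $r_1^\nu$ and $r_2^\nu$ have a common non-zero limit. Multiplying \eqref{int} by $w$ and integrating gives $r_2^\nu w_2^\nu-r_1^\nu w_1^\nu=O(\e)$, so $w_2^\nu-w_1^\nu=O(\e)$. Hence the projection of $g_2^\nu/|g_2^\nu|^2-g_1^\nu/|g_1^\nu|^2$ onto $e_3^\perp$ is $O(\e)$. Two non-parallel good vectors $e_3$ give the second claim.
\end{proof}

Estimate \eqref{mean} is already proved. If the rest of Theorem \ref{T1} fails, then for each $\nu$ there is a counterexample with $\e_\nu<1/\nu$ and $C=\nu$. By \eqref{decay}, the offending lattice vectors are bounded. Along a subsequence they therefore equal $g_1^\nu$ for a fixed $g\in\Gamma_1^*\setminus0$ with $a^*_{1,g}\not\equiv0$. By Lemma \ref{L34}, $h=g_2^\nu$ satisfies \eqref{bragg} for large $\nu$. This contradiction proves the theorem. \qed

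\begin{Remark}\label{weak}
Theorem \ref{T1} remains true, with constants depending also on $s\in\mathbb N$, for the media $n_j=1+m_{j,0}+\e^s(m_j(x,x/\e)-m_{j,0})$, which are bounded in $C^s$. Indeed, Lemmas \ref{L32} and \ref{L33} apply to them with a larger $N$. With $a_g=\omega^2m_g$ for $g\neq0$, the proof of Lemma \ref{L22} gives $\mu_g=\e^{2+s}(a_g\mu_0/d_g+O(\e))$. It also shows that $\mu_0$ is a polynomial in $1/w$ up to $O(\e^{3+2s})$. The derivation of \eqref{pre}, followed by division by $\e^{2+2s}$, then yields \eqref{int} again.
\end{Remark}

\noindent{\it 3.4. Proof of Theorem \ref{T2}.}
Suppose that \eqref{full} fails along a sequence $\e_\nu\to0$, and pass to a subsequence as in 3.3. The first profile is now fixed.

\emph{Step 1: a common lattice.} By (ii) and Lemma \ref{L34}, $\Gamma_1\subset\Gamma:=\Gamma_2^*$. The same lemma, applied to a basis of $\Gamma_1$, gives $A_2^\nu(A_2^*)^{-1}=1+\e S$ with bounded matrices $S=S_\nu$. Replace the second profile by
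\[
 m_2\big(x,(1+\e S^t)^{-1}(y+S^tx)\big).
\]
This does not change $n_2$. The new profile has lattice $\Gamma$ and satisfies \eqref{class} with a larger fixed $N$. We also regard $m_1$ as a profile with lattice $\Gamma$. An integer multiple of $\Gamma$ lies in $\Gamma_1$, so $\Gamma$ satisfies (i).

Pass to a further subsequence. Write $a_g=a_{1,g}$, and let $a_g^*$ be the limits of the new amplitudes $a_{2,g}$. By \eqref{mean} and Lemma \ref{L34},
\begin{equation}\label{mod}
 a_0^*=a_0,\qquad|a_g^*|=|a_g|,\qquad\sum_{g\ne0}\|I_{2,g}-I_{1,g}\|_{L^\infty}\to0 .
\end{equation}
Below, $[Y]$ stands for $Y_2-Y_1$.

\emph{Step 2: the phase gradients.} Fix $g\in\Gamma_1\setminus0$, a good $e_3$ and $p\in\R e_3$. By \eqref{mod}, $[V^0]\to0$ uniformly. So \eqref{key} and \eqref{slow} give
\[
 \int[V^0]e^{ipx}dx+\e\int[V^1]e^{ipx}dx=P(1/w)+o(\e).
\]
Multiply by $w-w_g$ and integrate over a small circle about $w_g$. The first integral has only a simple pole and drops out. After dividing by $\e$, passing to the limit and using $|a_g^*|=|a_g|$, we obtain
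\[
 (g+w_g\theta)\,\hat J(p)=0,\qquad J=\Im\big(\overline{a_g^*}\,\nabla a_g^*-\overline{a_g}\,\nabla a_g\big).
\]
Let $\mathcal R$ be the reflection in the plane $g^\perp$. Since $w_g\theta g=-g^2/2$, we have $g+w_g\theta=w_g\mathcal R\theta$. Thus $\theta\,\mathcal R\hat J(p)=0$. The same holds for $\bar\theta$, so $\mathcal R\hat J(p)$ is parallel to $p$. Such $p$ are dense, and therefore $\mathcal RJ=\nabla F$ for a smooth real function $F$.

We claim that $J=0$. Choose coordinates with the third axis along $g$, and put $\nabla'=(\partial_1,\partial_2)$, $I=|a_g|^2$. Then
\[
 J=(\partial_1F,\partial_2F,-\partial_3F),\qquad\curl J=(-2\partial_2\partial_3F,\ 2\partial_1\partial_3F,\ 0).
\]
The field $J$ vanishes where $I=0$. Where $I>0$, we have locally $a_g^*=e^{i\Phi}a_g$ with real $\Phi$, and $J=I\nabla\Phi$. Hence $I\curl J=\nabla I\times J$. Its third component and its scalar product with $J$ give, on $\{I>0\}$,
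\[
 \det(\nabla'I,\nabla'F)=0,\qquad\det(\nabla'F,\partial_3\nabla'F)=0 .
\]
On the open set where $\nabla'F\ne0$, the first relation says that $\nabla'I$ is a smooth multiple of $\nabla'F$. The second then gives $\det(\nabla'I,\partial_3\nabla'I)=0$. By (ii), this open set is empty. So $F$ depends only on $x_3$. Since $J$ has compact support, $J=0$.

Thus $\nabla\Phi=0$. As $\{I>0\}$ is connected,
\begin{equation}\label{cg}
 a_g^*=c_ga_g,\qquad|c_g|=1,\quad c_{-g}=\overline{c_g},\qquad g\in\Gamma_1\setminus0,
\end{equation}
with constants $c_g$.

\emph{Step 3: the triplets.} Take $p=0$. By \eqref{slow} and \eqref{mean}, $\mu_{1,0}\mu_{2,0}-1$ is uniformly $O(\e^2)$, and $D\mu_{2,0}=O(\e)$. The function $[V^0]$ and the first order coefficients of $[V^1]$ tend to zero by \eqref{mod}. So replacing $\mu_{1,0}$ and $\mu_{2,0}$ by $1$ in \eqref{key} causes an error $o(\e^2)$. We obtain
\begin{equation}\label{trip}
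 \sum_{u\ne0}\frac{s_u(\zeta)}{d_u^3}+\e^2\sum_{\substack{u,u'\ne0\\u\ne u'}}\frac{[t_{uu'}]}{d_ud_{u'}}=P(1/w)+o(\e^2),
\end{equation}
where $t_{j,uu'}=\int\overline{a_{j,u}}\,a_{j,u-u'}\,a_{j,u'}\,dx$, and the $s_u$ are polynomials in $\zeta$ depending on $\nu$. The left side is holomorphic in $\zeta\in\C^3$ wherever no $d_u$, $u\neq0$, vanishes. Every $\zeta\ne0$ with $\zeta^2=0$ has the form $w\theta$. The remainder is uniform on compact sets of such $\zeta$ on which no $d_u$ vanishes. The polynomial $P$ depends on $\theta$.

Fix non-collinear $g,h\in\Gamma_1$. Let the circle through $0,g,h$ have centre $x_0$, radius $r$ and unit normal $e$. Put $\zeta_0=-x_0+ire$. Then $\zeta_0^2=0$ and
\[
 d_u(\zeta_0)=|u-x_0|^2-r^2+2ir\,eu .
\]
This vanishes exactly when $u$ lies on the circle. By (i), the only such non-zero $u\in\Gamma$ are $g$ and $h$. The vectors $\zeta_0,g,h$ are linearly independent. So there is a holomorphic curve $\zeta(z)$, $|z|\le r_1$, with
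\[
 \zeta(0)=\zeta_0,\qquad\zeta(z)^2=0,\qquad d_g(\zeta(z))=0,\qquad d_h(\zeta(z))=z .
\]
At $\zeta=\lambda\zeta(z)$ we have $d_g=(1-\lambda)g^2$ and $d_h=(1-\lambda)h^2+\lambda z$. Choose $r_1$ small and then $r_2$ much smaller. For $|\lambda-1|\le r_2$, we then have $d_h\neq0$ if $|z|=r_1$, and $d_u\ne0$ for all $u\ne0,g,h$ if $|z|\le r_1$.

For fixed $z$ with $|z|=r_1$, integrate \eqref{trip} over $|\lambda-1|=r_2$. Here $\theta$ can be kept fixed, with $w$ proportional to $\lambda$. So $P$ drops out, as does every term without $d_g$. After division by $2\pi i$, what remains is
\[
 -\frac{\e^2}{g^2}\,\frac{[t_{gh}+t_{hg}]}{z}+\big(\text{a function holomorphic in }|z|\le r_1\big)=o(\e^2).
\]
Integration over $|z|=r_1$ gives $[t_{gh}+t_{hg}]\to0$. Now $t_{j,hg}=\overline{t_{j,gh}}$ and $t_{1,gh}=\omega^6t(0,h,g)$. Put $c(u,u',u'')=c_{u'-u}c_{u''-u'}c_{u-u''}$. By \eqref{cg}, we have proved that $\Re(ct)=\Re t$ for every triangle with non-collinear vertices in $\Gamma_1$. Equivalently,
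\begin{equation}\label{flip}
 c=1\qquad\text{or}\qquad c=\bar t/t .
\end{equation}

\emph{Step 4: conclusion.} Take a tetrahedron as in (iii). The product of $c$ over its oriented faces is $1$, since each edge occurs once in each direction. By \eqref{flip}, the product of $t$ over the faces with $c\neq1$ is therefore real. By (iii), there are no such faces. Every triangle is a face of some tetrahedron, so $c_{g+h}=c_gc_h$ for all non-collinear $g,h\in\Gamma_1$.

If $g,h$ are collinear and $g,h,g+h\ne0$, take $u\in\Gamma_1$ off their line. Then $c_{g+h}c_u=c_{g+h+u}=c_gc_{h+u}=c_gc_hc_u$. So, with $c_0=1$, the map $g\mapsto c_g$ is a character of $\Gamma_1$, and $c_g=e^{igy_0}$ for some $y_0$. By \eqref{mod} and \eqref{cg}, the second profiles converge uniformly to $m_1(x,y+y_0)$. Hence \eqref{full} holds for large $\nu$, a contradiction. \qed

\medskip
\noindent{\it 3.5. Proof of Proposition \ref{P1}.}
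Four points on a circle are coplanar, and no three of them are collinear. After a translation, a quadruple in $\Z^3$ with these two properties has the form $0,u,u',su+s'u'$ with $ss'\ne0$. Its image under $A$ lies on a circle only if
\[
 |A(su+s'u')|^2=s|Au|^2+s'|Au'|^2 .
\]
This polynomial equation for $A$ is non-trivial, because the product $Au\cdot Au'$ occurs in it. There are countably many quadruples, which proves the first claim.

Let $\tilde m_g=m_g+\chi_0P_g$. By Sard's theorem, for almost every constant term of $P_g$, zero is a regular value of $\tilde m_g/\chi_0:B_1\to\C$. The zero set is then empty or a closed one-dimensional submanifold of $B_1$, and its complement is connected. At a fixed $x\in B_1$, the determinant in (ii) is a polynomial in the real and imaginary parts of the coefficients of $P_g$. It is not the zero polynomial, since $P_g$ can give $\tilde m_g$ any second order jet at $x$. So almost surely the determinant is non-zero at all rational points of $B_1$. This proves (ii).

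The six edges of a tetrahedron carry independent polynomials. The imaginary part of a product in (iii) is a real polynomial in their coefficients, whose top degree part is the same expression with $m=0$. So it suffices to find one non-real value with $m=0$. For a proper subset of the faces, some edge lies on exactly one face of the subset. Put the polynomial $i$ on that edge and $1$ on the others. For all four faces, put $1+x_1$ and $1+ix_1$ on two adjacent edges and $1$ on the others. Their common face gives $\int\chi_0^3(1\pm ix_1^2)\,dx$, and the other faces give positive numbers. There are countably many tetrahedra, so (iii) holds almost surely. \qed

\medskip
\noindent{\it 3.6. Proof of Theorem \ref{T3}.}
All the amplitudes are uniformly bounded, so we may assume that $\e$ is small. The difference in \eqref{born} is a constant multiple of $\sum_{g\ne0}\hat m_g(k-l+g/\e)$, and \eqref{decay} gives the bound.

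By \eqref{aless}, the difference in \eqref{hom} is a constant multiple of
\[
 \sum_{g\ne0}\int e^{igx/\e}m_g(x)\,\psi_n^+(x,k)\,\psi_{n_0}^+(x,-l)\,dx .
\]
Both solutions are uniformly bounded in $H^2(B_1)$, by the proof of Lemma \ref{L31} and elliptic regularity. Two integrations by parts give \eqref{hom}.

To prove \eqref{shift}, fix $(k,l)$ and let $F(z)$ be the amplitude of the medium $1+m(x,(x+z)/\e)$, $z\in\R^3$. The function $F$ is periodic, with frequencies in $\Gamma/\e$. This medium is a translate of $1+m(x-z,x/\e)$. So, with $q_z(x)=\omega^2m(x-z,x/\e)$,
\[
 F(z)=-(2\pi)^{-3}e^{-i(k-l)z}\int e^{-ilx}q_z(1-\G q_z)^{-1}e^{ikx}\,dx .
\]
For $|z|\le1$ the map $z\mapsto q_z\in L^\infty(B_2)$ obeys Gevrey bounds independent of $\e$, and $Y_z=(1-\G q_z)^{-1}$ is uniformly bounded in $L^2(B_2)$. Apply the submultiplicative norm \eqref{norm} to the Taylor series at $u=0$ of
\[
 Y_{z+u}=\sum_{j\ge0}\big(Y_z\G(q_{z+u}-q_z)\big)^jY_z .
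\]
The series of $q_{z+u}-q_z$ has norm $O(\rho)$, so the sum converges for a small fixed $\rho$. Hence $|\partial^\alpha F|\le C^{|\alpha|+1}(|\alpha|!)^\sigma$ in $B_1$, which contains a period cell. The Fourier coefficient of $F$ at the frequency $g/\e$ is therefore at most $C\exp(-c(|g|/\e)^{1/\sigma})$. Summing over $g\ne0$ bounds $F(\e y_0)-F(0)$ and proves \eqref{shift}. \qed

\end{document}
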